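\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\K}{\mathbb{K}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\Cofree}{\mathsf{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ysym}{\mathcal{Y}\mathit{Sym}}
\newcommand{\csym}{\mathfrak{C}\mathit{Sym}}

\title{Cofree compositions and the first cut}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{cofree coalgebra, composition of coalgebras, primitive element, painted tree}

\begin{document}

\begin{abstract}
 Forcey, Lauve, and Sottile showed that composition of coalgebras preserves
 cofreeness, and they identified the primitive elements of the result. We
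 derive their theorem from one computation. A connected graded coalgebra is
 cofree exactly when a certain linear map, its first cut, is bijective, and
 the first cut of a composition is a direct sum of copies of the first cuts
 of its factors, taken degree by degree. The same computation gives the
 converse of the theorem and the primitive elements of compositions that are
 not cofree.
\end{abstract}

\maketitle

\section*{Introduction}

The vertices of the multiplihedra, composihedra, and hypercubes are indexed by
trees with two layers, a forest grafted onto a base. Forcey, Lauve, and
Sottile~\cite{FLS} abstracted this grafting to a composition $\calD\circ\calC$
of graded coalgebras. Their main theorem~\cite[Theorem~2.4]{FLS} states that
$\calD\circ\calC$ is cofree when $\calC$ and $\calD$ are connected and cofree,
and it lists the primitive elements. These compositions were studied further
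in~\cite{Forcey,BFRS}, but the original proof is the only one we know.

That proof expands each tensor factor of $\calD\circ\calC$ in words of
primitives and defines a map to a tensor coalgebra by four overlapping
recursive rules. One must see that the rules are consistent and give a
bijection, and then match every deconcatenation of the image with a term of
the coproduct.

We replace these steps by the computation of a single linear map, the
\emph{first cut}, which applies the coproduct and projects the left factor to
the primitives. For $\calD\circ\calC$ this map is block diagonal, with blocks
given by the first cuts of $\calC$ and $\calD$. The computation uses only the
counit axiom. As it involves no words, it applies equally to coalgebras that
are not cofree.

Section~\ref{sec: prelims} shows that bijectivity of the first cut
characterizes cofreeness. This test is not new in substance: it is dual to the
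classical fact that a connected graded algebra is free when its augmentation
ideal is a free one-sided module (compare~\cite[Chapter~2]{Cohn}). We include
its short proof. Section~\ref{sec: main} proves the theorem of Forcey, Lauve,
and Sottile. Section~\ref{sec: more}, which is not needed for that proof,
contains the converse and some examples.

\section{Preliminaries}\label{sec: prelims}

The ground field $\K$ is arbitrary, and graded pieces may have infinite
dimension. The degree of a homogeneous element $a$ is $|a|$.

\subsection{Cofree coalgebras}

Let $\calA=\bigoplus_{n\geq0}\calA_n$ be a graded coalgebra, with coproduct
$\Delta(a)=\sum_{(a)}a'\otimes a''$ and counit $\varepsilon$. We assume that
$\calA$ is \emph{connected}, so that $\calA_0=\K1$ with
$\Delta(1)=1\otimes1$. Put $\calA_+:=\bigoplus_{n>0}\calA_n=\ker\varepsilon$.
The \emph{primitive} elements, those with $\Delta(a)=a\otimes1+1\otimes a$,
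form a graded subspace $P_\calA$ of $\calA_+$.

For a vector space $V$, let $\Cofree(V):=\bigoplus_{k\geq0}V^{\otimes k}$ with
the coproduct
\[
  \Delta(v_1\dotsb v_k)\ =\ \sum_{i=0}^k(v_1\dotsb v_i)\otimes(v_{i+1}\dotsb v_k)\,,
\]
where tensors are written as words. Its primitive elements are those of $V$. A
coalgebra is \emph{cofree} if it is isomorphic to some $\Cofree(V)$.

\subsection{The first cut}

Let $V$ be a graded subspace of $P_\calA$ and $\pi\colon\calA\to V$ a
degree-preserving projection. The associated \emph{first cut} is
\[
  \partial\ :=\ (\pi\otimes\id)\Delta\ \colon\ \calA_+\longrightarrow V\otimes\calA\,.
\]

Recall the standard lift of $\pi$ to a map of graded coalgebras
$\varphi\colon\calA\to\Cofree(V)$~\cite[Section~1.2]{LV}, where the degree of a
word is the sum of the degrees of its letters. Its components are
$\varphi_0=\varepsilon$ and $\varphi_k=\pi^{\otimes k}\Delta^{(k-1)}$, with
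$\Delta^{(k-1)}\colon\calA\to\calA^{\otimes k}$ the iterated coproduct. As
$V_0=0$, the map $\varphi_k$ vanishes on $\calA_n$ for $k>n$. Coassociativity
gives $\varphi_{j+k}=(\varphi_j\otimes\varphi_k)\Delta$, which says that
$\varphi$ is a coalgebra map. The case $j=1$ says that
\begin{equation}\label{eq: lift}
  \varphi\ =\ (\id_V\otimes\varphi)\,\partial
  \qquad\text{as maps }\ \calA_+\to\Cofree(V)_+=V\otimes\Cofree(V)\,.
\end{equation}
For $v\in V$ we have $\partial(v)=v\otimes1$, and so $\varphi(v)=v$.

\begin{lemma}\label{lem: test}
 The first cut $\partial$ is bijective if and only if $\calA$ is cofree and
 $P_\calA=V$.
\end{lemma}

\begin{proof}
 Suppose that $\partial$ is bijective. The map $\varphi$ is bijective in
 degree $0$. Since $V_0=0$, the degree $n$ part of $\id_V\otimes\varphi$
 involves $\varphi$ only in degrees less than $n$. By~\eqref{eq: lift} and
 induction, $\varphi$ is an isomorphism, and $P_\calA=\varphi^{-1}(V)=V$.

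 Conversely, identify $\calA$ with $\Cofree(V)$ by a coalgebra isomorphism
 fixing $V$. Then $\partial(v_1\dotsb v_k)$ is $v_1\otimes(v_2\dotsb v_k)$ plus
 terms whose second factor is shorter. Thus $\partial$ is unitriangular with
 respect to length, and hence bijective.
\end{proof}

The second paragraph is the usual triangularity argument, as
in~\cite[Section~3]{FP} and~\cite[Section~3.1]{YZ}. It does not require the
isomorphism to preserve degrees.

\section{Compositions of Cofree Coalgebras}\label{sec: main}

\subsection{The coalgebra $\calD\circ\calC$}

Let $\calC$ and $\calD$ be connected graded coalgebras. Following~\cite{FLS},
their \emph{composition} is
\[
  \calE\ =\ \calD\circ\calC\ :=\ \bigoplus_{n\geq0}\calD_n\otimes\calC^{\otimes(n+1)}\,.
\]
We write $(d;c_0,\dotsc,c_n)$ for $d\otimes c_0\otimes\dotsb\otimes c_n$, where
$d\in\calD_n$. This tensor has degree $n+|c_0|+\dotsb+|c_n|$, and its coproduct
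is
\begin{equation}\label{eq: delta}
  \sum_{i=0}^n\ \sum_{\substack{(d)\\|d'|=i}}\ \sum_{(c_i)}\
  (d';c_0,\dotsc,c_{i-1},c_i')\otimes(d'';c_i'',c_{i+1},\dotsc,c_n)\,.
\end{equation}
The counit is the projection to $\calE_0=\K\,(1;1)$.

This makes $\calE$ a connected graded coalgebra. Indeed, either way of
iterating~\eqref{eq: delta} sums over $0\leq i\leq j\leq n$, splits $d$ into
three parts of degrees $i$, $j-i$, $n-j$, and splits $c_i$ and $c_j$ in two (or
$c_i$ in three, if $i=j$). The results agree as $\calC$ and $\calD$ are
coassociative. Applying $\varepsilon$ on the left or right
of~\eqref{eq: delta} leaves only the terms with $i=0$ or $i=n$, respectively,
and these sum to $(d;c_0,\dotsc,c_n)$.

\subsection{The first cut of $\calD\circ\calC$}

We regard $P_\calC$ as a subspace of $\calE$ via $\gamma\mapsto(1;\gamma)$. Let
\[
  Q\ \simeq\ \bigoplus_{n\geq1}(P_\calD)_n\otimes\calC^{\otimes(n-1)}
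\]
be the span of the tensors $(\delta;1,c_1,\dotsc,c_{n-1},1)$ with
$\delta\in\calD_n$ primitive and $c_i\in\calC$ arbitrary. Both $P_\calC$ and $Q$
consist of primitives of $\calE$. For $Q$, this is because only $i=0$ and $i=n$
contribute to~\eqref{eq: delta}, and there $c_i=1$.

\begin{theorem}[Forcey--Lauve--Sottile]\label{thm: main}
 When $\calC$ and $\calD$ are cofree, so is $\calD\circ\calC$, and
 $P_{\calD\circ\calC}=P_\calC\oplus Q$.
\end{theorem}

\begin{proof}
 Choose degree-preserving projections $\pi_\calC\colon\calC\to P_\calC$ and
 $\pi_\calD\colon\calD\to P_\calD$, with first cuts $\partial_\calC$ and
 $\partial_\calD$. Project $\calE$ onto $P_\calC\oplus Q$ by
 $\pi(1;c):=(1;\pi_\calC c)$ and
 \[
   \pi(d;c_0,\dotsc,c_n)\ :=\
   \varepsilon(c_0)\,\varepsilon(c_n)\,(\pi_\calD d;1,c_1,\dotsc,c_{n-1},1)
   \qquad(n\geq1)\,.
 \]
 Apply $\pi\otimes\id$ to~\eqref{eq: delta}. Since
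 $\sum\varepsilon(c_i')c_i''=c_i$, the first cut of $\calE$ is
 \begin{multline*}
   \partial_\calE(d;c_0,\dotsc,c_n)\ =\
     \sum_{(c_0)}(1;\pi_\calC c_0')\otimes(d;c_0'',c_1,\dotsc,c_n)\\
   +\ \varepsilon(c_0)\sum_{i=1}^n\ \sum_{\substack{(d)\\|d'|=i}}
     (\pi_\calD d';1,c_1,\dotsc,c_{i-1},1)\otimes(d'';c_i,\dotsc,c_n)\,.
 \end{multline*}
 If $c_0\in\calC_+$, only the first line survives, and it applies
 $\partial_\calC$ to $c_0$. If $c_0=1$, only the second survives, and it applies
 $\partial_\calD$ to $d$. In each case the other entries are unchanged.

 Accordingly, write $\calE=\calC\otimes R$, where the first factor holds $c_0$
 and $R:=\bigoplus_{n\geq0}\calD_n\otimes\calC^{\otimes n}$. Regrouping tensor
 factors gives
 \[
  \begin{array}{rcccl}
   \calE_+&=&\calC_+\otimes R&\oplus&
      \bigoplus_{n\geq1}\calD_n\otimes\calC^{\otimes n}\,,\\[6pt]
   (P_\calC\oplus Q)\otimes\calE&=&(P_\calC\otimes\calC)\otimes R&\oplus&
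      \bigoplus_{n\geq1}(P_\calD\otimes\calD)_n\otimes\calC^{\otimes n}\,.
  \end{array}
 \]
 The last sum is $Q\otimes\calE$, in which $(P_\calD)_i$ comes with $i-1$
 factors of $\calC$ and $\calD_{n-i}$ comes with $n-i+1$. Our formula now reads
 \begin{equation}\label{eq: blocks}
   \partial_\calE\ =\ (\partial_\calC\otimes\id_R)\ \oplus\
   \bigoplus_{n\geq1}\bigl(\partial_\calD|_{\calD_n}\otimes\id_{\calC^{\otimes n}}\bigr)\,.
 \end{equation}
 By Lemma~\ref{lem: test}, the degree-preserving maps $\partial_\calC$ and
 $\partial_\calD$ are bijective. Hence so is $\partial_\calE$, and the same
 lemma gives both assertions.
\end{proof}

\begin{example}
 Let $\calC$ and $\calD$ be graded tensor coalgebras, with their projections
 onto words of length one. Take letters $\gamma\in\calC$, $\delta\in\calD_2$,
 and $\eta\in\calD_1$, and any $a,b,c\in\calC$. The two kinds of block
 in~\eqref{eq: blocks} act as follows:
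 \begin{align*}
   \partial_\calE(\delta\eta;\gamma,a,b,c)\ &=\ (1;\gamma)\otimes(\delta\eta;1,a,b,c)\,,\\
   \partial_\calE(\delta\eta;1,a,b,c)\ &=\ (\delta;1,a,1)\otimes(\eta;b,c)\,.
 \end{align*}
\end{example}

\section{Compositions of Connected Coalgebras}\label{sec: more}

\subsection{Primitives and the converse}

Cofreeness played no part in deriving~\eqref{eq: blocks}. To exploit this, we
restate the familiar fact that injectivity of a map of connected coalgebras is
detected on primitives~\cite[Section~5.3]{Mont}.

\begin{lemma}\label{lem: inj}
 In the notation of Section~\ref{sec: prelims}, $\partial$ is injective if and
 only if $P_\calA=V$.
\end{lemma}

\begin{proof}
 For primitive $p$ we have $\partial(p)=\pi p\otimes1=\partial(\pi p)$, so
 injectivity forces $p\in V$. Conversely, let $P_\calA=V$. Assume that
 $\varphi$ is injective in degrees less than $n$, where $n\geq1$, and let
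 $a\in\calA_n\cap\ker\varphi$. Then $\Delta(a)-a\otimes1-1\otimes a$ lies in
 $\calA_{<n}\otimes\calA_{<n}$ and is killed by $\varphi\otimes\varphi$, so it is
 zero. Thus $a\in V$ and $a=\varphi(a)=0$. By induction $\varphi$ is injective,
 and by~\eqref{eq: lift} so is $\partial$.
\end{proof}

\begin{theorem}\label{thm: converse}
 For all connected graded coalgebras $\calC$ and $\calD$, we have
 $P_{\calD\circ\calC}=P_\calC\oplus Q$. Moreover, $\calD\circ\calC$ is cofree if
 and only if both $\calC$ and $\calD$ are cofree.
\end{theorem}

\begin{proof}
 The spaces $R$ and $\calC^{\otimes n}$ in~\eqref{eq: blocks} are nonzero.
 Therefore $\partial_\calE$ is injective (respectively, bijective) exactly when
 both $\partial_\calC$ and $\partial_\calD$ are. Lemma~\ref{lem: inj} gives the
 first assertion, and then Lemma~\ref{lem: test} gives the second.
\end{proof}

\subsection{Enumeration}

Suppose that all graded pieces are finite-dimensional. Let $C(t)$ be the
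Hilbert series of $\calC$, and $p_\calA(t)$ that of $P_\calA$. By
Theorem~\ref{thm: converse},
\[
  p_{\calD\circ\calC}(t)\ =\ p_\calC(t)\ +\ \frac{p_\calD\bigl(tC(t)\bigr)}{C(t)}\,.
\]
We apply this to the three compositions examined in~\cite[Sections~4--6]{FLS}.
The divided power coalgebra $\csym$ is cofree on one primitive of degree one.
The Loday--Ronco coalgebra $\ysym$ of binary trees is cofree~\cite{AS}, and its
Hilbert series is the Catalan series $Y(t)=1+tY(t)^2$. Its primitives thus have
series $1-1/Y(t)=tY(t)$.

For the painted trees $\ysym\circ\ysym$, which index the vertices of the
multiplihedra, the primitives are counted by
\[
  tY(t)+tY\bigl(tY(t)\bigr)\ =\ 2t+2t^2+5t^3+16t^4+\dotsb\,.
\]
For the weighted trees $\ysym\circ\csym$, which index the vertices of the
composihedra, they are counted by
\[
  t+tY\bigl(t/(1-t)\bigr)\ =\ 2t+t^2+3t^3+10t^4+\dotsb\,.
\]
For $\csym\circ\csym$ the series is $2t$. This coalgebra is therefore cofree on
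two letters, and its $2^n$ words of length $n$ correspond to the vertices of
the $n$-cube.

\end{document}
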